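# An Elementary Proof of Posterior Contraction for Image Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ghosal proved a general contraction theorem for the posterior distribution of the boundary of a noisy image. They deduced that a rescaled squared exponential Gaussian process on the circle attains the minimax rate adaptively, up to a logarithmic factor. We give a short proof of both results, whose only imported ingredient beyond elementary probability is Jackson's approximation theorem. The general theorem follows from one inequality for the square root of an integrated likelihood. For the Gaussian prior, two bounds on the difference of two Poisson variables replace the analysis of reproducing kernel Hilbert spaces and Bessel functions. The argument also removes a separation condition and halves the exponent of the logarithm in the adaptive rate.

## 1. Introduction

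Locating an object in a noisy image amounts to finding the surface across which the law of the pixel intensities changes. In the model of Li and Ghosal [9], one observes locations $X_i$ and intensities $Y_i$, $1\le i\le n$, with
$$
Y_i\mid X_i\sim\begin{cases}f(\cdot;\xi),&X_i\in\Gamma,\\ f(\cdot;\rho),&X_i\notin\Gamma.\end{cases}
$$
The parameters $\xi,\rho$ and the star-shaped region $\Gamma$ are unknown. Theorem 3.1 of [9] turns prior mass and entropy bounds into a contraction rate for the boundary of $\Gamma$. Theorem 3.7 of [9] treats the squared exponential periodic (SEP) Gaussian process prior. For an $\alpha$-smooth planar boundary, it gives the minimax rate $n^{-\alpha/(\alpha+1)}$ [11] up to a logarithmic factor, without knowledge of $\alpha$. We prove both theorems.

The original proof of the first rests on the theory of Ghosal and van der Vaart [4], and hence on the tests of Le Cam and Birgé. The second uses eight lemmas on the process and its reproducing kernel Hilbert space (RKHS), and five propositions on Bessel functions. It also needs Borell's inequality, the relation between entropy and small ball probabilities [8, 10], and the adaptation argument of van der Vaart and van Zanten [17].

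Work on squared exponential priors on manifolds follows the same RKHS route [16, 21]. Later results on boundaries concern other procedures or models: a Gibbs posterior [15], support boundaries [13] and neural estimators [7]. We know of no later proof of the two theorems themselves.

This paper makes three simplifications.

The first concerns the general theorem. We bound the integrated likelihood of a small cell of parameters and add over cells, so no test is constructed or quoted. A comparison along rays then shows that the separation condition (C) of [9] is unnecessary.

The second concerns the prior. The eigenvalues of the SEP kernel are the point probabilities of a difference of two Poisson variables. Two short bounds on them show that, at precision $1/n$, the process with scale $a$ is a trigonometric polynomial of degree $O(a\sqrt{\log n})$. Entropy is then a count of grid points, and prior mass is the probability of a box.

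The third concerns adaptation. One set of polynomials serves all smaller scales, so no nesting of RKHS balls or separate treatment of small scales is needed. For a gamma hyperprior, the method of [17, Theorem 3.1], to which [9] refers, loses a power of $\log n$ between the prior mass and entropy bounds. We avoid this loss by showing directly that the posterior discards large scales.

Several devices are borrowed. The square-root martingale is due to Walker [18]; see [12, 19, 20] for related rate arguments. The bound on the posterior denominator is the standard one [4, Lemmas 1 and 10]. The Fourier expansion of the kernel and the splitting of the image into four parts appear in [9]. The link between Bessel functions and Poisson differences is classical [14], and series expansions were used as an alternative to RKHS entropy in [2]. Lemma 4.3 adapts Tsirelson's grid argument, as presented in [1]. Excluding parameters through upper bounds on their prior mass follows [3, 6]. We prove each of these in the form we need.

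Section 2 fixes notation and Section 3 states the theorems. Section 4 states three estimates for the SEP process. The proofs are in Section 5, except for the two Poisson bounds, which occupy Section 6.

## 2. Model and notations

Let $T=[-1/2,1/2]^d$, $d\ge2$, and let $\lambda$ be Lebesgue measure on $T$. The pairs $(X_i,Y_i)$ are independent. About the design we assume only that
$$
n^{-1}\sum_{i=1}^n P_{X_i}=\lambda. \tag{2.1}
$$
This covers both the completely random and the jittered design of [9]. The densities $f(\cdot;\phi)$ are indexed by $\phi\in\Theta\subset\mathbb R^p$.

Given the reference point $O\in T$, a continuous function $\gamma$ on $\mathbb S^{d-1}$ determines the region
$$
\Gamma_\gamma=\{O+rs\in T:\ s\in\mathbb S^{d-1},\ 0\le r\le\max(\gamma(s),0)\}.
$$
This definition also applies to Gaussian paths, which may be negative or leave the image. Put $\lambda(\gamma,\gamma')=\lambda(\Gamma_\gamma\triangle\Gamma_{\gamma'})$. Since $T$ is bounded, $\lambda(\gamma,\gamma')\lesssim\|\gamma-\gamma'\|_\infty$.

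The parameter is $\theta=(\xi,\rho,\gamma)$, with true value $\theta_0=(\xi_0,\rho_0,\gamma_0)$. The function $\gamma_0$ is fixed and positive, and its region $\Gamma_0$ satisfies $0<\lambda(\Gamma_0)<1$. Let $R(s)$ be the length of the part of the ray from $O$ in direction $s$ that lies in $T$. Since $\lambda(\Gamma_0)<1$, there are $\eta>0$ and a set $U\subset\mathbb S^{d-1}$ of positive surface measure such that
$$
\eta\le\gamma_0(s)\le R(s)-\eta,\qquad s\in U. \tag{2.2}
$$

For densities $f,g$, write
$$
h^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad K(f,g)=\int f\log\frac fg,\qquad V(f,g)=\int f\log^2\frac fg.
$$
In these expressions we abbreviate $f(\cdot;\phi)$ to $\phi$. The true contrast is $h_0=h(\xi_0,\rho_0)>0$.

Let $\phi_\theta(x)$ equal $\xi$ on $\Gamma_\gamma$ and $\rho$ elsewhere, and put $g_\theta(x)=h^2(\phi_\theta(x),\phi_{\theta_0}(x))\in[0,2]$. The squared distance $d_n^2(\theta,\theta_0)$ is defined in [9] by averaging $g_\theta$ over the design points, while the proofs there also integrate over the design. To cover both versions, we bound their sum
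$$
\Delta(\theta)=\frac1n\sum_{i=1}^n g_\theta(X_i)+\int g_\theta\,d\lambda.
$$

Let $L_\theta$ be the likelihood ratio of $\theta$ to $\theta_0$. Under a prior $\Pi$, which may depend on $n$, a set $E$ has posterior probability $\int_E L_\theta\,d\Pi/\int L_\theta\,d\Pi$. We call a sequence of sets *negligible* if this probability tends to zero in $\mathrm P_{\theta_0}$-probability, or equivalently in mean. The sets may involve a hyperparameter.

Throughout, $\ell=\log n$ and $n$ is large. The constants $c,C$ and those implicit in $\lesssim$ do not depend on $n$.

## 3. Posterior convergence

### 3.1. General theorem

The priors on $(\xi,\rho)$ and $\gamma$ are independent. The following conditions are in force throughout. The pair $(\xi_0,\rho_0)$ may vary with $n$, provided that they hold uniformly.

- **(A1)** For $\phi_0\in\{\xi_0,\rho_0\}$ and $\phi$ near $\phi_0$, both $K(\phi_0,\phi)$ and $V(\phi_0,\phi)$ are $\lesssim\|\phi-\phi_0\|^2$.
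- **(A2)** For some $b_0>0$, $h^2(\phi,\phi')\lesssim(1+M^{b_0})\|\phi-\phi'\|^2$ whenever $\|\phi\|,\|\phi'\|\le M$.
- **(A3)** $V(\xi_0,\rho)$ and $V(\rho_0,\xi)$ are bounded for $(\xi,\rho)$ near $(\xi_0,\rho_0)$.
- **(B1)** $\Pi(\|\xi-\xi_0\|\le r,\ \|\rho-\rho_0\|\le r)\gtrsim r^{2p}$ for small $r$.
- **(B2)** For some $b_1>0$, $\Pi((\xi,\rho)\notin[-M,M]^{2p})\lesssim M^{-b_1}$.

Condition (B1) is the consequence of a positive continuous prior density that is used in [9]. Condition (A3) is implicit there; see Remark 3.2.

**Theorem 3.1.** *Let $\epsilon_n\to0$ with $n\epsilon_n^2\gtrsim\log n$. Let $\Sigma_n$ be Borel sets of boundaries, and put $\sigma_n=\sup_{\gamma\in\Sigma_n}\|\gamma\|_\infty$. Suppose that*
$$
\begin{aligned}
\Pi(\lambda(\gamma,\gamma_0)\le\epsilon_n^2)&\ge e^{-C_1n\epsilon_n^2},\\
\Pi(\gamma\notin\Sigma_n)&\le e^{-C_2n\epsilon_n^2},\\
\log N(\epsilon_n^2/\sigma_n^{d-1},\Sigma_n,\|\cdot\|_\infty)&\lesssim n\epsilon_n^2,
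\end{aligned}
$$
*where $N$ is the covering number and $C_2$ is large enough in terms of $C_1$ and the preceding assumptions. Then, for some constant $M$, the sets*
$$
\{\Delta(\theta)>M\epsilon_n^2\}\qquad\text{and}\qquad\{\lambda(\gamma,\gamma_0)>M\epsilon_n^2/h_0^2\} \tag{3.1}
$$
*are negligible.*

Condition (C) of [9] requires $h(\xi_0,\rho)+h(\rho_0,\xi)\ge c_{0,n}$ for all allowed $(\xi,\rho)$. At the true pair it gives $c_{0,n}\le2h_0$. Thus (3.1) contains both conclusions of [9, Theorem 3.1]: the rate $\epsilon_n$ for $d_n$ and the rate $\epsilon_n^2/c_{0,n}^2$ for the boundary.

**Remark 3.2.** Our statement spells out two requirements that the proof in [9] also uses. Condition (A3) enters in its Step 1, where the divergences at misclassified pixels are bounded by a constant. The size of $C_2$ enters through condition (3.3) of [4, Theorem 4]. Two examples at the end of Section 5 show that neither requirement can simply be dropped.

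All rates in this paper come from the next proposition. Call a sequence $t=t_n\gtrsim\log n$ *admissible* if, for some $u=u_n$,
$$
-\log\Pi(\lambda(\gamma,\gamma_0)\le u)\lesssim t,\qquad nh_0u\lesssim t,\qquad nu=o(t^2). \tag{3.2}
$$
The last two requirements hold automatically when $nu\lesssim t$.

**Proposition 3.3.** *Let $t$ be admissible.*

(a) *There is a constant $C_*$ such that sets of prior probability at most $e^{-C_*t}$ are negligible.*

(b) *Let $H\ge t$, and let $\Sigma$ be covered by $e^{O(H)}$ uniform balls of radius $O(H/n)$. Then $\{\gamma\in\Sigma,\ n\Delta>MH\}$ is negligible for some constant $M$.*

(c) *For every $\theta$, $h_0^2\,\lambda(\gamma,\gamma_0)\lesssim\Delta(\theta)$.*

### 3.2. Rescaled squared exponential prior on the circle

Let $d=2$ and identify $\mathbb S^1$ with $\mathbb R/\mathbb Z$. The SEP process $W^a$ with scale $a>0$ is the centered Gaussian process with covariance
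$$
G_a(\omega,\omega')=\exp\{-4a^2\sin^2\pi(\omega-\omega')\}.
$$

**Theorem 3.4.** *Let $\gamma_0$ belong to the Hölder class $\mathbb C^\alpha(\mathbb S^1)$, $\alpha>0$. The sets (3.1) are negligible for some constant $M$ in each of the following cases.*

(i) *Deterministic rescaling: the prior on $\gamma$ is the law of $W^{a_n}$, where*
$$
a_n=(n/\log^2 n)^{1/(\alpha+1)},\qquad \epsilon_n^2=(\log^2 n/n)^{\alpha/(\alpha+1)}.
$$

(ii) *Random rescaling: $A$ has a fixed gamma distribution, the prior on $\gamma$ given $A=a$ is the law of $W^a$, and*
$$
\epsilon_n^2=(\log n/n)^{\alpha/(\alpha+1)}.
$$

This contains [9, Theorem 3.7], which states the rate in (i) for both priors.

## 4. Fourier series of SEP Gaussian processes

Let $N_1,N_2$ be independent Poisson variables with mean $a^2$, and put $v_k=\mathrm P(N_1-N_2=k)$ for $k\in\mathbb Z$. Then
$$
\sum_k v_ke^{2\pi ik\omega}=\exp\{2a^2(\cos2\pi\omega-1)\}=G_a(\omega,0).
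$$
Let $\psi_0=1$, and for $k\ge1$ let $\psi_k=\sqrt2\cos2\pi k\omega$ and $\psi_{-k}=\sqrt2\sin2\pi k\omega$. Comparing covariances, we may write
$$
W^a=\sum_{k\in\mathbb Z}\sqrt{v_k}\,Z_k\psi_k \tag{4.1}
$$
with independent standard normal $Z_k$. The series converges uniformly almost surely, by Proposition 6.1(a).

The next three lemmas say that $W^a$ behaves like a prior with $a\sqrt\ell$ coordinates, each contributing a power of $n$. Fix $\beta\in(0,1)$. The constants and the lower threshold for $n$ may depend on $\beta$, $\alpha$ and $\Gamma_0$, but not on the scale.

**Lemma 4.1 (Sieve).** *For $n^\beta\le b\le n$, there is a union $\Sigma(b)$ of at most $e^{Cb\ell^{3/2}}$ uniform balls of radius $2/n$ such that*
$$
\mathrm P(W^a\notin\Sigma(b))\le e^{-n}\qquad\text{for all }0<a\le b.
$$

**Lemma 4.2 (Lower bound on prior mass).** *If $\gamma_0\in\mathbb C^\alpha(\mathbb S^1)$ and $n^\beta\le a\le n$, then*
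$$
\mathrm P\big(\|W^a-\gamma_0\|_\infty\le C(a\sqrt\ell)^{-\alpha}+2/n\big)\ge e^{-Ca\ell^{3/2}}.
$$

**Lemma 4.3 (Upper bound on prior mass).** *For all $a\ge1$,*
$$
\mathrm P\big(\lambda(W^a,\gamma_0)\le n^{-\beta}\big)\le e^{-ca\ell^{3/2}}.
$$

Lemma 4.3 is needed only for the exponent of the logarithm in Theorem 3.4(ii).

## 5. Proofs

**Proof of Proposition 3.3.**

*Step 1: The denominator.* For two densities with $V(f,g)<\infty$, write $f=\sqrt f(\sqrt f-\sqrt g)+\sqrt{fg}$ in the definition of $K$. Apply Cauchy–Schwarz to the first term and $\log x\le2(\sqrt x-1)$ to the second. This gives
$$
K\le h\sqrt V+h^2. \tag{5.1}
$$

Let $B=\{\|\xi-\xi_0\|\le1/n,\ \|\rho-\rho_0\|\le1/n,\ \lambda(\gamma,\gamma_0)\le u\}$. By (B1) and (3.2), $-\log\Pi(B)\lesssim t$. For $\theta\in B$, consider $K$ and $V$ at the pair $(\phi_{\theta_0}(x),\phi_\theta(x))$. Outside $\Gamma_\gamma\triangle\Gamma_0$, both are $O(n^{-2})$ by (A1). On that set, $V\lesssim1$ by (A3) and $h\lesssim h_0+1/n$ by (A2), so $K\lesssim h_0+1/n$ by (5.1).

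Jensen's inequality gives
$$
\log\int L_\theta\,d\Pi\ge\log\Pi(B)-\sum_i\zeta_i,\qquad
\zeta_i=\int\log\frac{f(Y_i;\phi_{\theta_0}(X_i))}{f(Y_i;\phi_\theta(X_i))}\,d\Pi(\theta\mid B).
$$
The $\zeta_i$ are independent. By (2.1) and the preceding bounds,
$$
\sum_i\mathrm E\zeta_i\lesssim1+nh_0u\lesssim t,\qquad \sum_i\mathrm E\zeta_i^2\lesssim1+nu=o(t^2).
$$
Chebyshev's inequality now gives a constant $C_0$ with
$$
\mathrm P_{\theta_0}\Big(\int L_\theta\,d\Pi\ge e^{-C_0t}\Big)\to1. \tag{5.2}
$$
Since $\mathrm E\int_EL_\theta\,d\Pi\le\Pi(E)$, part (a) follows with $C_*=C_0+1$.

*Step 2: One cell.* Let $E$ be a nonempty set of parameters. Suppose that $w:T\to[0,2]$ satisfies $h^2(\phi_\theta(x),\phi_{\theta'}(x))\le w(x)$ for all $\theta,\theta'\in E$. We claim that
$$
\mathrm E\Big(\int_Ee^{n\Delta(\theta)/16}L_\theta\,d\Pi\Big)^{1/2}\le\exp\Big(2n\int w\,d\lambda\Big). \tag{5.3}
$$

Fix $\theta_1\in E$, put $g=g_{\theta_1}$, and condition on the design $X$. Let $I_i$ be the integral over $E$ of the likelihood ratio of the first $i$ observations, so that $I_0\le1$. When $I_{i-1}>0$,
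$$
I_i/I_{i-1}=q_i(Y_i)/f(Y_i;\phi_{\theta_0}(X_i)).
$$
Here $q_i$ is a mixture of the densities $f(\cdot;\phi_\theta(X_i))$, $\theta\in E$, with weights determined by the earlier observations. If $I_{i-1}=0$, then $I_i=0$.

By convexity of $h^2$, we have $h^2(q_i,\phi_{\theta_1}(X_i))\le w(X_i)$. The triangle inequality then gives $h^2(q_i,\phi_{\theta_0}(X_i))\ge(g/2-w)(X_i)$. The conditional mean of $\sqrt{I_i/I_{i-1}}$ is the Hellinger affinity $1-h^2(q_i,\phi_{\theta_0}(X_i))/2$. Iterating,
$$
\mathrm E(\sqrt{I_n}\mid X)\le\exp\sum_i(w/2-g/4)(X_i).
$$

On $E$ we have $g_\theta\le2(g+w)$. With $F=(9w-3g)/16$, the left side of (5.3) is therefore at most
$$
\exp\Big(\frac n{16}\int(g+w)\,d\lambda\Big)\prod_i\mathrm Ee^{F(X_i)}
\le\exp\Big(n\int\Big\{\frac{g+w}{16}+e^F-1\Big\}\,d\lambda\Big),
$$
where we used $x\le e^{x-1}$ and (2.1). Finally, $e^F-1\le9w/8-3g/32$ for $(w,g)\in[0,2]^2$. By convexity it suffices to check this at the four corners. The last integrand is thus at most $2w$, proving (5.3).

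*Step 3: Adding the cells.* By (a) and (B2), we may restrict $(\xi,\rho)$ to $[-e^{Ct},e^{Ct}]^{2p}$. By (A2), this cube splits into $e^{O(t)}$ subcubes within which $h^2(\xi,\xi')$ and $h^2(\rho,\rho')$ are at most $1/n$.

Form a cell from one subcube and one ball of the cover of $\Sigma$. The regions $\Gamma_\gamma$ in a cell agree outside a radial band of volume $O(H/n)$. Take $w=2$ on this band and $w=1/n$ elsewhere. Then the right side of (5.3) is $e^{O(H)}$.

There are $e^{O(H)}$ cells, and the square root is subadditive. Their union $E_*$ therefore satisfies
$$
\mathrm E\Big(\int_{E_*}e^{n\Delta/16}L_\theta\,d\Pi\Big)^{1/2}\le e^{CH}.
$$
By Markov's inequality, this integral is at most $e^{2(C+1)H}$ with probability tending to one. Together with (5.2), this bounds the posterior probability of $E_*\cap\{n\Delta>MH\}$ by $\exp\{-MH/16+2(C+1)H+C_0t\}$. Part (b) follows for large $M$.

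*Step 4: The boundary.* Write $\Gamma=\Gamma_\gamma$. Let $\lambda_1,\dots,\lambda_4$ be the volumes of $\Gamma\cap\Gamma_0$, $\Gamma\setminus\Gamma_0$, $\Gamma_0\setminus\Gamma$ and $T\setminus(\Gamma\cup\Gamma_0)$. For every $\phi$ we have $h^2(\xi_0,\phi)+h^2(\rho_0,\phi)\ge h_0^2/2$. Taking $\phi=\xi$ and $\phi=\rho$ gives
$$
\frac2{h_0^2}\int g_\theta\,d\lambda\ge\min(\lambda_1,\lambda_2)+\min(\lambda_3,\lambda_4)
=\min\{\lambda(\gamma,\gamma_0),\ \lambda(\Gamma_0),\ 1-\lambda(\Gamma_0),\ \lambda_1+\lambda_4\}.
$$
On a ray with direction $s\in U$, the two regions agree either on the whole segment inside $\Gamma_0$ or on the whole segment outside it. By (2.2), both segments have length at least $\eta$. Hence $\lambda_1+\lambda_4\ge|U|\eta^d/d$, where $|U|$ is surface measure.

The last three entries of the minimum are thus bounded below by a positive constant. Since $\lambda(\gamma,\gamma_0)\le1$, part (c) follows. ∎

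**Proof of Theorem 3.1.** The sequence $t=n\epsilon_n^2$ is admissible with $u=\epsilon_n^2$. Take $C_2>\max(C_1,C_*)$. Then $\{\gamma\notin\Sigma_n\}$ is negligible by Proposition 3.3(a).

Since $C_2>C_1$, the set $\Sigma_n$ contains some $\gamma$ with $\lambda(\gamma,\gamma_0)\le\epsilon_n^2$. As $\lambda(\Gamma_0)>0$, this keeps $\sigma_n$ bounded away from zero. The covering balls therefore have radius $O(t/n)$. Apply Proposition 3.3(b) with $H=t$, and then (c). ∎

**Proof of Theorem 3.4.** Take $\beta=\min(\alpha,1)/(3\alpha+3)$. By Proposition 3.3(c), it suffices to bound $\Delta$.

(i) Here $\epsilon_n^2=a_n^{-\alpha}=a_n\ell^2/n$. By Lemma 4.2, $t=n\epsilon_n^2$ is admissible with $u=C\epsilon_n^2$. Since $t=o(n)$, Lemma 4.1 and Proposition 3.3(a) make $\{\gamma\notin\Sigma(a_n)\}$ negligible. Apply Proposition 3.3(b) with $H=t$.

(ii) Put $\delta=(\ell/n)^{\alpha/(\alpha+1)}$ and $a_*=\delta^{-1/\alpha}/\sqrt\ell$, so that $a_*\ell^{3/2}=n\delta$. For large $b$, the gamma distribution satisfies
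$$
\mathrm P(b\le A\le2b)\ge e^{-Cb},\qquad \mathrm P(A>b)\le e^{-cb}. \tag{5.4}
$$
Integrating Lemma 4.2 over $a\in[b,2b]$ gives, for $n^\beta\le b\le n/2$,
$$
-\log\Pi\big(\lambda(\gamma,\gamma_0)\le C\{(b\sqrt\ell)^{-\alpha}+1/n\}\big)\lesssim b\ell^{3/2}. \tag{5.5}
$$
With $b=a_*$, this shows that $t=n\delta$ is admissible. Lemma 4.1 and Proposition 3.3(a), (b) then give the following implication for $a_*\le b\le n$:
$$
\{A>b\}\text{ is negligible}\ \Longrightarrow\ \{n\Delta>Mb\ell^{3/2}\}\text{ is negligible for some }M. \tag{5.6}
$$
So it remains to prove that $\{A>C'a_*\}$ is negligible for some constant $C'$. Splitting the sequence of sample sizes in two, we treat two cases.

*Case 1: $h_0\ge\delta^{1/4}$.* This includes every fixed true parameter. By (5.4) and Proposition 3.3(a), $\{A>Cn\delta\}$ is negligible. By (5.6) and Proposition 3.3(c), outside a negligible set,
$$
\lambda(\gamma,\gamma_0)\lesssim\delta\ell^{3/2}/h_0^2\le\delta^{1/2}\ell^{3/2}=o(n^{-\beta}).
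$$
On the other hand, Lemma 4.3 gives
$$
\Pi\big(A>C'a_*,\ \lambda(\gamma,\gamma_0)\le n^{-\beta}\big)\le e^{-cC'n\delta}.
$$
For large $C'$ this set is negligible too, by Proposition 3.3(a).

*Case 2: $h_0<\delta^{1/4}$.* Take $b=a_*\ell^{-3/2}$ in (5.5). The first requirement in (3.2) then holds with
$$
t=a_*=n\delta\ell^{-3/2},\qquad u=C\delta\ell^{3\alpha/2}.
$$
The other two hold because $h_0$ and $1/t$ decay polynomially in $n$. Thus $a_*$ is admissible, and $\{A>C'a_*\}$ is negligible by (5.4) and Proposition 3.3(a). ∎

**Proof of Lemma 4.1.** Put $s=\sqrt\ell/b\le1$ and $D=\lceil28b\sqrt\ell\,\rceil$. Proposition 6.1(a) gives $v_k\le n^2e^{-s|k|}$ for every $a\le b$.

The event that $|Z_k|\le n(1+|k|)$ for all $k$ fails with probability at most $\sum_k2e^{-n^2(1+|k|)^2/2}\le e^{-n}$. On this event,
$$
\Big\|\sum_{|k|>D}\sqrt{v_k}Z_k\psi_k\Big\|_\infty
\le\sqrt2\,n^2e^{-sD/4}\sum_k(1+|k|)e^{-s|k|/4}
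\le Cn^{-5}s^{-2}\le\frac1n. \tag{5.7}
$$
The other $2D+1$ coefficients in (4.1) lie in $[-n^3,n^3]$. Rounding them to multiples of $n^{-3}$ changes the function by at most $\sqrt2(2D+1)n^{-3}\le1/n$. There are at most $(2n^6+1)^{2D+1}\le e^{Cb\ell^{3/2}}$ rounded polynomials, and we take them as the centers of the balls. ∎

**Proof of Lemma 4.2.** Take $D$ as above with $b=a$. With probability at least $(n^{-3}/3)^{2D+1}$, we have $|Z_k|\le n^{-3}$ for all $|k|\le D$. These terms of (4.1) then sum to a function of norm at most $1/n$. The remaining terms are independent of them and satisfy (5.7) with probability at least $1/2$. Hence
$$
\mathrm P(\|W^a\|_\infty\le2/n)\ge e^{-Ca\ell^{3/2}}. \tag{5.8}
$$

Jackson's theorem [5] states that, for $\gamma_0\in\mathbb C^\alpha(\mathbb S^1)$ and each real $J\ge1$, there is a real trigonometric polynomial $S_J$ of degree at most $J$ with $\|S_J-\gamma_0\|_\infty\le CJ^{-\alpha}$.

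Choose $J=a\sqrt{\alpha\log a}$, so that $J\ge a$ and $J\asymp a\sqrt\ell$. Write $S_J=\sum_kc_k\psi_k$. By Parseval's identity,
$$
\sum_kc_k^2\lesssim1,\qquad \sum_{|k|>a}c_k^2\le\|S_J-S_a\|_2^2\lesssim a^{-2\alpha}.
$$
Proposition 6.1(b) gives $1/v_k\lesssim a$ for $|k|\le a$, and $1/v_k\lesssim a^{1+2\alpha}$ for $|k|\le J$. The finite vector $z=(c_k/\sqrt{v_k})_{|k|\le J}$ therefore has $\|z\|^2\lesssim a$.

Translate the corresponding normal variables by $z$ and use the symmetry $Z\mapsto-Z$. This gives
$$
\begin{aligned}
\mathrm P(\|W^a-S_J\|_\infty\le2/n)
&=e^{-\|z\|^2/2}\,\mathrm E\big[\cosh\langle z,Z\rangle\,\mathbf 1\{\|W^a\|_\infty\le2/n\}\big]\\
&\ge e^{-Ca}\,\mathrm P(\|W^a\|_\infty\le2/n).
\end{aligned}
$$
The lemma follows from (5.8) and the bound on $\|S_J-\gamma_0\|_\infty$. ∎

**Proof of Lemma 4.3.** Regard $U$ as a subset of $[0,1)$ of measure $2q>0$. By (2.2) and polar coordinates,
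$$
\lambda(\gamma,\gamma_0)\gtrsim\int_U\min(|\gamma-\gamma_0|,\eta/2)\,d\omega.
$$
Thus $\lambda(W^a,\gamma_0)\le n^{-\beta}$ implies that $|W^a-\gamma_0|\le r:=Cn^{-\beta}$ on a set of measure at least $q$. Put $m=\lceil a\sqrt{\beta\ell/2}\,\rceil$ and
$$
Q(\omega)=\#\{0\le j<m:\ |W^a-\gamma_0|(\omega+j/m)\le r\}.
$$
It suffices to bound the probability that $\int_0^1Q\ge qm$.

Fix $\omega$. For real $x_0,\dots,x_{m-1}$, the discrete Parseval identity and Proposition 6.1(b) give
$$
\operatorname{Var}\sum_jx_jW^a(\omega+j/m)
=\sum_kv_k\Big|\sum_jx_je^{2\pi ijk/m}\Big|^2
\ge m\Big(\min_{0\le k<m}v_k\Big)\sum_jx_j^2\ge\tau^2\sum_jx_j^2,
$$
where $\tau=n^{-\beta/2}/5$. The vector of grid values therefore has the law of a Gaussian vector plus an independent $N(0,\tau^2I_m)$ vector.

Conditionally on the first summand, $Q(\omega)$ counts $m$ independent events, each of probability at most $r/\tau$. With $y=\tau/r\asymp n^{\beta/2}$, we obtain $\mathrm Ey^{Q(\omega)}\le(1+yr/\tau)^m=2^m$. By the inequalities of Markov and Jensen,
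$$
\mathrm P\Big(\int_0^1Q\ge qm\Big)\le y^{-qm}\int_0^1\mathrm Ey^{Q(\omega)}\,d\omega\le(2y^{-q})^m\le e^{-ca\ell^{3/2}}.\qquad∎
$$

**Examples for Remark 3.2.** These are not used in the proofs. Take $d=2$, $O=0$, $\gamma_0\equiv1/4$, independent uniform locations, and $t=n\epsilon_n^2=n^{1/4}$.

First, let $f(\cdot;\phi)$ be the density of $\phi$ times a standard exponential variable. Give $(\xi,\rho)$ the uniform prior on $(1,2)\times(-2,-1)$, and put all prior mass for $\gamma$ at $\gamma_0+\epsilon_n^2/2$. Every assumption except (A3) holds. With probability tending to one, some pixel lies between the two circles. The integrated likelihood is then zero and the posterior is undefined.

Second, take Bernoulli intensities and the uniform prior on $(0.6,0.8)\times(0.2,0.4)$. Divide the circle into $k$ equal arcs and choose $\lceil kn^{-2/3}\rceil$ of them uniformly at random. On each chosen arc, add to $\gamma_0$ a copy of a fixed smooth bump of height $1/8$, compressed to fit the arc. Let $\mu$ be the law of this curve. Give weight $e^{-2t}$ to $\gamma_0$, weight $e^{-t}$ to $\mu$, and the rest to $\gamma\equiv1/8$. With $\Sigma_n$ consisting of the two circles, the three inequalities of Theorem 3.1 hold with $C_1=2$ and $C_2=1$.

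Let $k=k_n$ grow sufficiently fast. Uniformly for $(\xi,\rho)$ within $1/n$ of the truth, the $\mu$-mixture law of the data is then within $o(1)$ in total variation of a product law whose success probabilities are off by $O(n^{-2/3})$. That law is within $O(n^{-1/6})$ of the true one. Hence $\mu$ contributes at least $cn^{-2}e^{-t}$ to $\int L_\theta\,d\Pi$ with probability tending to one, while $\gamma_0$ contributes $O_{\mathrm P}(e^{-2t})$. The posterior concentrates on curves with $\lambda(\gamma,\gamma_0)\gtrsim n^{-2/3}$, although $\epsilon_n^2=n^{-3/4}$.

## 6. The difference of two Poisson variables

The following bounds are all that the proofs require of the eigenvalues $v_k=\mathrm P(N_1-N_2=k)$.

**Proposition 6.1.** *Let $k\in\mathbb Z$.*

(a) *If $a>0$ and $0\le s\le1$, then $v_k\le\exp(2a^2s^2-s|k|)$.*

(b) *If $a\ge1$, then $v_k\ge(25a)^{-1}\exp(-2k^2/a^2)$.*

**Proof.** By symmetry, assume $k\ge0$. Part (a) is Markov's inequality, since
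$$
\mathrm Ee^{s(N_1-N_2)}=e^{2a^2(\cosh s-1)}\le e^{2a^2s^2}.
$$

For (b), let $p_j=\mathrm P(N_1=j)$ and $I=\{j\ge0:|j-a^2|\le2a\}$. This set has at most $5a$ elements, and it has probability at least $3/4$ by Chebyshev's inequality. Cauchy–Schwarz gives $\sum_{j\in I}p_j^2\ge9/(80a)$. For $j\in I$,
$$
\frac{p_{j+k}}{p_j}=\prod_{i=1}^k\frac{a^2}{j+i}\ge\Big(1+\frac{2a+k}{a^2}\Big)^{-k}\ge e^{-2k/a-k^2/a^2}\ge e^{-1-2k^2/a^2}.
$$
Now use $v_k\ge\sum_{j\in I}p_jp_{j+k}$ and $80e/9<25$. ∎
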